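\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{lemA}{Lemma A}
\def\p{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\cS{\mathcal S}
\def\cO{\mathcal O}

\title{Removing the constraint from the two-variable
realization of the Sklyanin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krichever and Zabrodin realized the Sklyanin algebra by difference
operators in two variables. Their operators obey the defining relations
only on solutions of a constraint $\nabla X=0$, and they asked whether
corrections $g_a\nabla$ can make the relations hold identically. We give
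explicit corrections which do so, with $g_a$ containing the inverse of one
two-term difference operator. This yields a faithful realization of the
algebra with one central element fixed. The constraint becomes the
eigenvalue equation of the other central element. We also prove that, for
a non-torsion step, no meromorphic functions $g_a$ remove the constraint.
Nor do difference operators of any finite order whose coefficients have
order of growth less than four. The last statement follows from a general
rigidity theorem for Newton polytopes of realizations.
\end{abstract}

\section{Introduction}

The Sklyanin algebra $\mathcal A$ \cite{Skl1} describes $L$-operators
intertwined by Baxter's eight-vertex $R$-matrix. It has generators
$S_0,\dots,S_3$ and relations
\begin{equation}\label{skl}
[S_0,S_\alpha]_-=iJ_{\beta\gamma}[S_\beta,S_\gamma]_+,\qquad
[S_\beta,S_\gamma]_-=i[S_0,S_\alpha]_+,
\end{equation}
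where $(\alpha,\beta,\gamma)$ runs over cyclic permutations of $(1,2,3)$.
The structure constants depend on an elliptic curve $\E$ and a point
$\eta\in\E$, and there are two quadratic central elements. Sklyanin
\cite{Skl2} realized $\mathcal A$ by difference operators in one variable.
In that realization both central elements are numbers, determined by a
complex spin $\ell$.

In their study of vacuum curves, Krichever and Zabrodin \cite{KZ} found
operators $\D_a$ in two variables $\zeta,x$. These represent $\mathcal A$
on solutions of the equation $\nabla X=0$, where $\nabla$ is the difference
Lam\'e operator in $\zeta$ minus the same operator in $x$. On arbitrary
functions the relations fail. The trigonometric analogues of the $\D_a$, in
contrast, represent $U_q(sl(2))$ on all functions, and the constraint only
selects an eigenvalue of the Casimir element. At the end of Sect.\,6 of
\cite{KZ} it is asked whether functions $g_a(\zeta,x)$ can be chosen so
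that the operators
\begin{equation}\label{corr}
\D_a+g_a\nabla
\end{equation}
satisfy the elliptic relations without any constraint.

Later work has developed several related constructions. Zabrodin
\cite{Zab} connected the realization of \cite{KZ} with the spectral curve
of the difference Lam\'e operator. Rosengren \cite{Ros} obtained elliptic
$6j$-symbols from bases of the same product form as the vacuum vectors.
Rains and Ruijsenaars \cite{RR} described the image of Sklyanin's
realization, and Mostovskii and Zotov \cite{MZ} constructed further
one-variable realizations of algebras of Sklyanin type. The bosonization of
Feigin and Odesskii \cite{FO,Ode} gives unconstrained realizations in any
number of variables. With two variables, however, their sum is never
shifted and merely labels the spin, so one is back to Sklyanin's operators.
To our knowledge, the question about (\ref{corr}) has remained open.

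We show that the constraint can be removed, and that the operators which
remove it are nonlocal. Let $t$ and $k$ be the shifts of $\zeta$ and $x$ by
$\eta$, in a suitable gauge. With the elliptic functions $p_a$, $\omega$
defined in Sect.\,2 and any constant $\mu$, the operators
\begin{equation}\label{main}
\hat\D_a=p_a(\zeta-x)\,t+p_a(x-\zeta)\,k
+\mu\,p_a(-\zeta-x)\,(k-t)^{-1}\bigl(\omega(\zeta)-\omega(x)\bigr)
\end{equation}
satisfy the Sklyanin relations identically. For the appropriate $\mu$ they
have the form (\ref{corr}), with $g_a$ a geometric series in one shift. One
central element is a non-scalar operator, and the representation of
\cite{KZ} is the restriction to its eigenspace. This is proved in Sect.\,3.

In Sect.\,4 we study arbitrary realizations of $\mathcal A$ by difference
operators of finite order whose coefficients have order of growth less than
four. This class of coefficients contains theta functions and elliptic
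gamma functions of linear arguments. We show that a realization with
constant central elements, not both zero, involves powers of a single
shift, however many variables there are. In two variables we also restrict
the shape of non-constant central elements. The proofs use point modules
\cite{SS} and a variant of the Krichever--Mumford construction of a sheaf
from commuting difference operators \cite{Kr,Mum}.

In Sect.\,5 we deduce that the question of \cite{KZ}, as posed, has a
negative answer: no meromorphic functions $g_a$ work. Neither do difference
operators $g_a$ of any finite order with coefficients in the above class.
Sect.\,6 compares this with the trigonometric case.

\section{The Sklyanin algebra and its known realizations}

Here we fix notation and state the results that we quote. We write
$\theta_a(z)=\theta_a(z|\tau)$ for the Jacobi theta functions, as in
\cite{KZ}, and put $\E=\C/(\Z+\tau\Z)$. Throughout, $\eta$ has infinite
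order in $\E$. The structure constants
$$
J_{\alpha\beta}=\frac{J_\beta-J_\alpha}{J_\gamma},\qquad
J_\alpha=\frac{\theta_{\alpha+1}(0)\theta_{\alpha+1}(2\eta)}
{\theta_{\alpha+1}^2(\eta)}
$$
are then finite and nonzero. All realizations are written for the
generators $\cS_a$ defined by
$S_a=i^{\delta_{a,2}}\theta_{a+1}(\eta)\cS_a$. The central elements are
normalized as
$$
C_0=\frac1{4\theta_1^2(\eta)}\sum_{a=0}^3S_a^2,\qquad
C_1=\frac1{4\theta_1^2(\eta)}\sum_{\alpha=1}^3J_\alpha S_\alpha^2 .
$$
To treat relations and central elements together, let
$r(\cS)=\sum r_{ab}\cS_a\cS_b$ stand for any of eight quadratic
expressions: one of the six defining relations, $C_0$, or $C_1$.
Accordingly, put $(\kappa_0,\kappa_1)=(0,0)$, $(1,0)$ or $(0,1)$.

We need the functions
$$
p_a(y)=\frac{\theta_{a+1}(2y)}{\theta_1(2y)},\qquad
c_\ell(z)=\frac{\theta_1(2z-2\ell\eta)}{\theta_1(2z)},\qquad
\omega(z)=\frac{\theta_1^2(2z+\eta)}{\theta_1(2z)\theta_1(2z+2\eta)}
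$$
and the constants
$$
\mu_0(\ell)=\frac{\theta_1^2(2\ell\eta+\eta)}{\theta_1^2(\eta)},\qquad
\mu_1(\ell)=\frac{\theta_1(2\ell\eta)\theta_1(2\ell\eta+2\eta)}
{\theta_1^2(\eta)} .
$$
These constants never vanish together, and their ratio is a non-constant
function of $\ell$. By identity (\ref{theta}) of the Appendix,
\begin{equation}\label{rho}
\rho_\ell(z):=c_\ell(z)c_\ell(-z-\eta)=\mu_0(\ell)-\mu_1(\ell)\,\omega(z).
\end{equation}
The vector $p=(p_0,\dots,p_3)$ embeds $\E$ in $\C P^3$ as an intersection
of two quadrics. Since $p_0=1$ and $p_1,p_2,p_3$ are odd,
\begin{equation}\label{odd}
p(y)+p(-y)=(2,0,0,0).
\end{equation}

\paragraph{One variable.} For every complex $\ell$, Sklyanin's operators
\begin{equation}\label{one}
\cS_a=p_a(z-\ell\eta)\,c_\ell(z)\,e^{\eta\p_z}
+p_a(-z-\ell\eta)\,c_\ell(-z)\,e^{-\eta\p_z}
\end{equation}
satisfy $r(\cS)=\kappa_0\mu_0(\ell)+\kappa_1\mu_1(\ell)$ \cite{Skl2}.

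\paragraph{Two variables.} Put
$$
y_\pm=\zeta\pm x,\qquad t=c_\ell(\zeta)e^{\eta\p_\zeta},\qquad
k=c_\ell(x)e^{\eta\p_x}.
$$
Then $c_\ell(-\zeta)e^{-\eta\p_\zeta}=t^{-1}\rho_\ell(\zeta)$, and
similarly for $x$. The operators of \cite{KZ} take the form
\begin{align}
\nabla&=t+t^{-1}\rho_\ell(\zeta)-k-k^{-1}\rho_\ell(x),\label{nabla}\\
\D_a&=p_a(y_-)\,t+p_a(-y_+)\,t^{-1}\rho_\ell(\zeta)
+\bigl(p_a(y_+)-p_a(y_-)\bigr)k .\label{D}
\end{align}
Lemmas 6.1 and 6.2 of \cite{KZ} state that
\begin{equation}\label{KZ}
\nabla\D_a=\D'_a\nabla,\qquad
r(\D)=\kappa_0\mu_0(\ell)+\kappa_1\mu_1(\ell)+\lambda_r\,k\nabla .
\end{equation}
Here $\lambda_r(\zeta,x)$ is a function independent of $\ell$, and
$$
\D'_a=t\,p_a(y_-)+t^{-1}\rho_\ell(\zeta)\,p_a(-y_+)
+k\bigl(p_a(y_+)-p_a(y_-)\bigr).
$$

\paragraph{Point modules.} We use two results of Smith and Stafford
\cite{SS}.
\begin{itemize}
\item[(P1)] Regard the six relations as bilinear forms. Their common zeros
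in $\C P^3\times\C P^3$ are the pairs $(p(y),p(y+\eta))$, $y\in\E$, and the
four pairs in which both entries are the same coordinate point.
\item[(P2)] Let $\C(\E)[\sigma]$ be the skew polynomial ring with
$\sigma f(y)=f(y+\eta)\sigma$. The homomorphism
$\cS_a\mapsto p_a(y)\sigma$ has kernel $(C_0,C_1)$. Its image $\mathcal B$
is a graded noetherian domain.
\end{itemize}

\section{A realization without the constraint}

Let $\hat R$ be the ring of Laurent polynomials in $k$ whose coefficients
are series $\sum_{j\ge j_0}f_j\Theta^j$, where $\Theta=k^{-1}t$ and the
$f_j(\zeta,x)$ are meromorphic. It contains all difference operators of
finite order. The operator $Q=k-t$ is invertible in it:
$$
Q^{-1}=(1+\Theta+\Theta^2+\cdots)\,k^{-1}.
$$

\begin{thm}\label{T1}
Let $\mu\in\C$, and let $\hat\D_a\in\hat R$ be given by (\ref{main}).
\begin{itemize}
\item[(i)] The $\hat\D_a$ satisfy the Sklyanin relations, with
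$$
C_1=\mu,\qquad
C_0=H:=tk+\mu\,Q^{-1}\bigl(\omega(\zeta)k-\omega(x)t\bigr).
$$
\item[(ii)] For $\mu=\mu_1(\ell)$,
$$
\hat\D_a=\D_a-p_a(-y_+)\,Q^{-1}k\,\nabla,\qquad
H=\mu_0(\ell)-Q^{-1}tk\,\nabla .
$$
\item[(iii)] The kernel of the homomorphism $\mathcal A\to\hat R$ is
generated by $C_1-\mu$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $r(y,y')=\sum r_{ab}\,p_a(y)p_b(y')$. Substitute the operators
(\ref{one}), with an arbitrary spin $j$, into $r$. The coefficient of
$e^{2\eta\p_z}$ gives
\begin{equation}\label{I1}
r(y,y+\eta)=0,
\end{equation}
and the term without a shift gives
\begin{multline*}
r(z-j\eta,-z-j\eta-\eta)\,\rho_j(z)
+r(-z-j\eta,z-j\eta-\eta)\,\rho_j(z-\eta)\\
=\kappa_0\mu_0(j)+\kappa_1\mu_1(j).
\end{multline*}
At $j=0$ this reads
\begin{equation}\label{I2}
r(y,-y-\eta)+r(-y,y-\eta)=\kappa_0 .
\end{equation}
Next take $z=\zeta$ and $j=x/\eta$. Then $\mu_0(j)=\mu_1(j)\omega(x)$, so
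$\rho_j(z)=\mu_1(j)(\omega(x)-\omega(z))$. With
$$
\delta=\omega(\zeta)-\omega(x),\qquad f_\pm=r(\pm y_-,-y_+-\eta),
$$
we obtain the first of the two identities
\begin{equation}\label{I3}
\begin{aligned}
f_+\delta+r(-y_+,y_--\eta)\bigl(\omega(\zeta-\eta)-\omega(x)\bigr)
&=-\kappa_0\omega(x)-\kappa_1,\\
f_-\delta+r(-y_+,-y_--\eta)\bigl(\omega(\zeta)-\omega(x-\eta)\bigr)
&=\kappa_0\omega(\zeta)+\kappa_1 .
\end{aligned}
\end{equation}
The second follows by exchanging $\zeta$ and $x$.

Write $\hat\D_a=A_a+\mu B_a$, where
$$
A_a=p_a(y_-)t+p_a(-y_-)k,\qquad B_a=p_a(-y_+)Q^{-1}\delta,
$$
and let $r(A,B)=\sum r_{ab}A_aB_b$, and so on. The operators $t$, $k$ and
$Q$ all shift $y_+$ by $\eta$, while $t$ and $k$ shift $y_-$ by $\eta$ and
$-\eta$. Hence (\ref{I1}) and (\ref{I2}) give
\begin{equation}\label{AA}
r(A,A)=\kappa_0\,tk,\qquad
r(B,B)=r(-y_+,-y_++\eta)\,(Q^{-1}\delta)^2=0 .
\end{equation}
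The first mixed term is
$$
r(A,B)=(f_+t+f_-k)Q^{-1}\delta=(f_++f_-)\,Q^{-1}k\,\delta-f_+\delta .
$$
By (\ref{odd}), $f_++f_-$ depends on $y_+$ alone, so it commutes with
$Q^{-1}k$. Therefore
$$
Q\,r(A,B)=k(f_++f_-)\delta-(k-t)f_+\delta=t\,f_+\delta+k\,f_-\delta .
$$
For the second mixed term we have
\begin{align*}
Q\,r(B,A)&=\delta\,r(-y_+-\eta,y_-)\,t+\delta\,r(-y_+-\eta,-y_-)\,k\\
&=t\;r(-y_+,y_--\eta)\bigl(\omega(\zeta-\eta)-\omega(x)\bigr)\\
&\quad+k\;r(-y_+,-y_--\eta)\bigl(\omega(\zeta)-\omega(x-\eta)\bigr).
\end{align*}
By (\ref{I3}), the sum of these two expressions is
$\kappa_1Q+\kappa_0(\omega(\zeta)k-\omega(x)t)$. Together with (\ref{AA})
this gives $r(\hat\D)=\kappa_0H+\kappa_1\mu$.

(ii) By (\ref{rho}), $\rho_\ell(\zeta)-\rho_\ell(x)=-\mu\delta$. Using
$kt^{-1}=Qt^{-1}+1$, we get from (\ref{nabla})
\begin{align*}
k\nabla&=Q\bigl(t^{-1}\rho_\ell(\zeta)-k\bigr)-\mu\delta,\\
tk\nabla&=Q\bigl(\mu_0(\ell)-tk\bigr)
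-\mu\bigl(\omega(\zeta)k-\omega(x)t\bigr).
\end{align*}
The second line is the formula for $H$. The first, combined with (\ref{D})
and (\ref{odd}), gives the formula for $\hat\D_a$.

(iii) We first show that if $F\in\mathcal A$ is homogeneous of degree $n$
and $F(A)=0$, then $F\in(C_1)$. Let $b(y)\sigma^n$ be the image of $F$ in
$\mathcal B$. The coefficient of $t^n$ in $F(A)$ is $b(y_-)$, so $b=0$, and
$F=C_0F'+C_1F''$ by (P2). By (\ref{AA}), $C_0(A)=tk$ and $C_1(A)=0$. Hence
$F'(A)=0$, and the claim follows by induction on $n$.

Now grade $\hat R$ by $\deg t=\deg k=1$, so that $\deg A_a=1$ and
$\deg B_a=-1$. If $F(\hat\D)=0$, the top homogeneous component of $F$
vanishes on $A$ and therefore equals $C_1F''$ for some $F''$. The element
$F-(C_1-\mu)F''$ lies in the kernel and has smaller degree. A second
induction completes the proof.
\end{proof}

\paragraph{Remark.} The series in (\ref{main}) act on actual functions.
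Take a generic lattice $(\zeta_0+i\eta,\,x_0+j\eta)$, $i,j\in\Z$, and the
functions on it which vanish for all sufficiently large $i-j$. On them the
series for $Q^{-1}$ is a finite sum at every point. By (ii), the equation
$HX=\mu_0(\ell)X$ is equivalent to $\nabla X=0$, and $\hat\D_a$ acts on its
solutions as $\D_a$. The solution space is infinite-dimensional, because
$\nabla X=0$ is a first order recurrence along each diagonal
$i-j=\mathrm{const}$, with a source on a higher diagonal.

Parts (i) and (iii) use only that $t$ and $k$ commute and shift $\zeta$ and
$x$. So we may also take $t=q\,e^{\eta\p_\zeta}$, $k=e^{\eta\p_x}$ with
$0<|q|<1$. For real $\eta$, the $\hat\D_a$ are then bounded operators on
$L^2$ of the torus
$\mathrm{Re}\,\zeta,\mathrm{Re}\,x\in\mathbb R/\Z$, with generic fixed
imaginary parts.

\medskip
The fixed central element $C_1$ can be replaced by any other nonzero
combination of $C_0$ and $C_1$. For $(\nu_0,\nu_1)\neq(0,0)$ put
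$\nu(z)=\nu_0-\nu_1\omega(z)$ and
\begin{equation}\label{Qnu}
Q_\nu=t^{-1}\nu(\zeta)-k^{-1}\nu(x),\qquad
M=-Q_\nu^{-1}\nabla\in\hat R .
\end{equation}

\begin{prop}\label{P1}
The operators $\hat\D^\nu_a=\D_a+p_a(-y_+)\,t^{-1}\nu(\zeta)M$ satisfy the
Sklyanin relations, with $C_i=\mu_i(\ell)+\nu_iM$.
\end{prop}

\begin{proof}
Regard $t,k$ as abstract shifts and $\mu_0,\mu_1$ in (\ref{rho}) as
independent variables. The identities (\ref{KZ}) are homogeneous for
$\deg t=\deg k=1$, $\deg\mu_i=2$. They hold for infinitely many ratios
$\mu_0:\mu_1$, so they hold identically in $\mu_0,\mu_1$.

Substitute $\mu_i=\mu_i(\ell)+s\nu_i$, with a central variable $s$. Then
$\nabla(s)=Q_\nu(s-M)$. The map
$\mathrm{ev}:\sum Y_js^j\mapsto\sum Y_jM^j$ is left $\hat R$-linear, and
its kernel is $\hat R[s]\nabla(s)$. Thus $\D_a(s)=\hat\D_a^\nu+G_a\nabla(s)$
for some $G_a$, and
$$
\D_a(s)\D_b(s)=\hat\D^\nu_a\,\D_b(s)+G_a\D'_b(s)\nabla(s).
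$$
So $\mathrm{ev}$ sends $\D_a(s)\D_b(s)$ to $\hat\D^\nu_a\hat\D^\nu_b$. It
remains to apply $\mathrm{ev}$ to the second identity in (\ref{KZ}).
\end{proof}

\section{Newton polytopes of realizations}

We now turn to operators of finite order in $d$ variables. For
$\gamma\in\Z^d$, let $T^\gamma$ be the shift by $\eta\gamma$, and write
$T^\gamma f=f^\gamma T^\gamma$. In this section and the next, an operator is
a finite sum $Y=\sum f_\gamma T^\gamma$ with coefficients in the field $\K$
of meromorphic functions on $\C^d$. Its \emph{Newton polytope} $\Delta(Y)$
is the convex hull of its support $\{\gamma:f_\gamma\ne0\}$. For a real
linear functional $n$, let $\deg_nY$ be the maximum of $n$ on $\Delta(Y)$,
with $\deg_n0=-\infty$. Degrees and Newton polytopes add under
multiplication.

A \emph{realization} is a quadruple of operators $X_a$ which satisfy the
relations of the $\cS_a$ and of which at least two are nonzero. We keep the
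letters $C_0,C_1$ for the corresponding operators. A function is
\emph{moderate} if it is a quotient of entire functions of order less than
$4$. Moderate functions form a shift-invariant subfield $\K_0\subset\K$.

\begin{thm}\label{T2}
Let $X_a$ be a realization with moderate coefficients.
\begin{itemize}
\item[(a)] If $C_0$ and $C_1$ are constants, not both zero, then the
supports of all the $X_a$ lie on one line through the origin.
\item[(b)] Let $d=2$, and let $\Pi$ be the convex hull of the origin and
the supports of $C_0$ and $C_1$. If $\Pi$ is two-dimensional, then at most
one of its edges misses the origin.
\end{itemize}
\end{thm}

The proof rests on two lemmas, on vertices and on edges. A point
$u\in\E(\K)$ is a meromorphic map $\C^d\to\E$. We say that $\gamma$
\emph{fixes} $u$ if $u^\gamma=u$.

\begin{lem}\label{L1}
In any realization the four operators $X_a$ have the same Newton polytope
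$\Delta$. For each vertex $v$ of $\Delta$ there are $f\ne0$ and
$u_v\in\E(\K)$ such that the coefficient of $T^v$ in $X_a$ is
$f\,p_a(u_v)$, and
\begin{equation}\label{shift}
u_v^{\,v}=u_v+\eta .
\end{equation}
Suppose that $Y$ commutes with all the $X_a$, and that some functional
attains its maxima on $\Delta$ and $\Delta(Y)$ only at $v$ and $m$
respectively. Then $m$ fixes $u_v$.
\end{lem}

By (\ref{shift}), $u_v$ is non-constant, $v\ne0$, and \emph{no positive
multiple of $v$ fixes $u_v$}.

\begin{proof}
Since $J_{\beta\gamma}\ne0$, relations (\ref{skl}) show that
$X_0X_\alpha,\,X_\alpha X_0$ span the same space as
$X_\beta X_\gamma,\,X_\gamma X_\beta$. Hence, for every $n$,
$$
\deg_nX_0+\deg_nX_\alpha=\deg_nX_\beta+\deg_nX_\gamma .
$$
If one of the $X_a$ were zero, every pair among the other three would
contain a zero operator, which is excluded. So all degrees are finite, and
the three equations force them to be equal. Thus the polytopes coincide.

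Let $f_a\ne0$ be the coefficient of $T^v$ in $X_a$. The coefficient of
$T^{2v}$ in a relation is $\sum r_{ab}f_af_b^v$. Now (P1) gives
$f_a=f\,p_a(u_v)$ and (\ref{shift}).

Finally, let $g$ be the coefficient of $T^m$ in $Y$. The coefficient of
$T^{v+m}$ in $YX_a=X_aY$ gives $gf^m\,p_a(u_v^m)=fg^v\,p_a(u_v)$ for all
$a$. Hence $u_v^m=u_v$.
\end{proof}

The growth condition enters only through the following property, proved in
the Appendix:
\begin{equation}\label{lin}
u^\gamma-u\ \text{ is constant for all }u\in\E(\K_0),\ \gamma\in\Z^d .
\end{equation}

\begin{lem}\label{L2}
Let the coefficients be moderate, and let $n$ attain its maximum on
$\Delta$ exactly on an edge $[v,w]$. Suppose that $n(v)>0$ and
$\deg_nC_i<2n(v)$ for $i=0,1$. Then a positive multiple of $w-v$ fixes
$u_v$.
\end{lem}

\begin{proof}
Write $w=v+Ne$ with $e$ primitive and $N\geq1$. Put $Z=T^e$ and $u=u_v$. By
(\ref{lin}), $u^e=u+\varepsilon$ with a constant $\varepsilon\in\E$. Assume,
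for a contradiction, that $\varepsilon$ has infinite order.

\emph{Step 1: diagonalization.} The part of $X_a$ supported on the edge is
$Y_aT^v$, where $Y_a\in\K_0[Z]$ has degree $N$ and a nonzero constant term.
These parts satisfy the Sklyanin relations, and both central elements
vanish on them. By (P2) they define a graded homomorphism from $\mathcal B$
to $\bigoplus_{j\in\Z}\K_0((Z))\,T^{jv}$.

This homomorphism is injective. Indeed, the lowest coefficient of the image
of $b(y)\sigma^j$ is a nonzero multiple of $b(u)$, and $u$ is non-constant.
Nonzero homogeneous elements of the target are invertible, so the
homomorphism extends to homogeneous fractions of the Ore domain
$\mathcal B$. The fractions $\cS_a\cS_0^{-1}=p_a(y)$ commute. Hence so do
the series
$$
Y_aY_0^{-1}=p_a(u)+O(Z).
$$

A non-constant function on $\E$ has no period of infinite order. Therefore
$p_1(u+j\varepsilon)\ne p_1(u)$ for $j\ne0$. So we can solve recursively for
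$W=1+O(Z)\in\K_0[[Z]]$ with $Y_1Y_0^{-1}W=W p_1(u)$. For the same reason,
only functions commute with $p_1(u)$ in $\K_0[[Z]]$. Consequently
\begin{equation}\label{dress}
Y_aY_0^{-1}W=W\,p_a(u),\qquad a=0,\dots,3 .
\end{equation}

\emph{Step 2: a sheaf.} Consider $\E$ as a curve over $\K_0$, with
structure sheaf $\cO$. Let $\mathcal N$ be the kernel of the map
$\cO^4\to\cO(1)$ given by the coordinates. Its local sections
$(\varphi_a)$ are the linear forms vanishing at the current point. For a
fixed point $u'$, the functions $\sum\varphi_ap_a(u')$ generate the ideal
of $u'$, because $\E$ is embedded.

Let $V=\K_0[Z,Z^{-1}]$, viewed as a left vector space over $\K_0$. Let $\M$
be the cokernel of the map
\begin{equation}\label{Phi}
V\otimes\mathcal N\to V\otimes\cO,\qquad
P\otimes(\varphi_a)\mapsto\sum_aPY_a\otimes\varphi_a .
\end{equation}
Denote by $\M_{i,j}\subset\M$ the coherent subsheaf generated by
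$Z^i,\dots,Z^j$. Left multiplication by $Z$ commutes with (\ref{Phi}) and
is semilinear for the automorphism $f\mapsto f^e$ of $\K_0$. Hence
$\M_{1,N+1}$ is the conjugate of $\M_{0,N}$ under this automorphism.

Both sheaves contain $\M_{1,N}$. The constant term of $Y_a$ is proportional
to $p_a(u)$. So (\ref{Phi}) with $P=1$ shows that $\M_{0,N}/\M_{1,N}$ is
zero or the skyscraper sheaf $\cO_u$ of length one. In the same way, the
top term for $P=Z$ shows that $\M_{1,N+1}/\M_{1,N}$ is zero or the
skyscraper sheaf of length one at $u_w^e$.

The first quotient is not zero. To see this, let $\psi(P)$ be the
coefficient of $Z^0$ in $PY_0^{-1}W$. By (\ref{dress}),
$\psi(PY_a)=\psi(PY_0)\,p_a(u)$. Therefore
$P\otimes\varphi\mapsto\psi(P)\varphi(u)$ descends to a map $\M\to\cO_u$.
This map vanishes on $Z^i$ for $i>0$ but not on $1$.

\emph{Step 3: determinants.} Conjugate sheaves have equal degrees, so the
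second quotient is not zero either. Let $\xi$ be the component in
$\E(\K_0)$ of
$$
\det\M_{0,N}\in\operatorname{Pic}(\E_{\K_0})=\Z\oplus\E(\K_0).
$$
Comparing the determinants of the two sheaves through $\M_{1,N}$, we get
$$
\xi^e-\xi=u_w^e-u .
$$
By (\ref{lin}), applied to $\xi$ and to $u_w$, the difference $u_w-u$ is
constant. Then (\ref{shift}) for the vertex $w$ gives $u^w=u+\eta=u^v$.
This means $N\varepsilon=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) The origin lies in the support of $C_0$ or $C_1$, hence in $2\Delta$,
hence in $\Delta$. It is not a vertex. Let $v$ be a vertex. If an edge at
$v$ misses the origin, a functional whose maximum is attained exactly on
that edge has $n(v)>0$, and Lemma \ref{L2} applies.

The directions of the edges at $v$ span the linear span of $\Delta$, which
contains $v$. If all these edges missed the origin, a positive multiple of
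$v$ would fix $u_v$, which is impossible. So every vertex lies on an edge
through the origin. Since the origin is not a vertex, there is at most one
such edge, and $\Delta$ coincides with it.

(b) A generic linear combination of $1,C_0,C_1$ has Newton polygon $\Pi$
and commutes with the $X_a$. Suppose that two edges of $\Pi$ miss the
origin. The edges missing the origin form a connected chain, so two of them
meet at a vertex $m$. Then $n(m)>0$ for all $n\ne0$ in the closed normal
cone of $\Pi$ at $m$.

In this cone choose two consecutive outer edge normals $n_1,n_2$ of the
polygon $\Delta+\Pi$. They exist because the boundary rays of the cone are
such normals, and they are linearly independent. The functionals strictly
between them attain their maximum on $\Delta$ at one and the same vertex
$v$. By Lemma \ref{L1}, $m$ fixes $u_v$.

Let $n$ be $n_1$ or $n_2$. The vertex $m\neq0$ lies in the support of $C_0$
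or $C_1$, so $0<n(m)\le2n(v)$. Suppose that $n(m)<2n(v)$. We claim that
some $\gamma\ne0$ with $n(\gamma)=0$ fixes $u_v$.

If the face of $\Delta$ with normal $n$ is an edge, this follows from Lemma
\ref{L2}, since $\deg_nC_i\le n(m)$. Otherwise this face is $\{v\}$, and the
face of $\Pi$ with normal $n$ is an edge $[m,m']$. Applying Lemma \ref{L1}
to a small perturbation of $n$, we see that $m'$ fixes $u_v$, and we take
$\gamma=m'-m$.

Now $m$ and $\gamma$ are independent, so they generate a subgroup of finite
index in $\Z^2$. Then a positive multiple of $v$ fixes $u_v$, which is
impossible. Thus $n_1(m)=2n_1(v)$ and $n_2(m)=2n_2(v)$, that is, $m=2v$.
This is impossible too, since $m$ fixes $u_v$.
\end{proof}

\section{Corrections of finite order}

We can now answer the question of Krichever and Zabrodin.

\begin{thm}\label{T3}
Let $\ell\in\C$. The operators $X_a=\D_a+g_a\nabla$ do not satisfy the
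Sklyanin relations in either of the following cases:
\begin{itemize}
\item[(a)] the $g_a$ are arbitrary meromorphic functions of $\zeta,x$;
\item[(b)] the $g_a$ are difference operators of arbitrary finite order
with moderate coefficients.
\end{itemize}
\end{thm}

\begin{proof}
The Newton polygon of $\nabla$ is the square
$\Diamond=\{|i|+|j|\le1\}$. Hence the polygon of any nonzero left multiple
of $\nabla$ has edges with all four outer normals $\pm i\pm j$. The polygon
of $\D_a$ is a segment or a triangle, so all the $X_a$ are nonzero. Assume
that they satisfy the relations. Then they form a realization.

(a) Put $g=(g_0,\dots,g_3)$. The vectors of coefficients of $t$,
$t^{-1}\rho_\ell(\zeta)$, $k$ and $k^{-1}\rho_\ell(x)$ in $(X_a)$ are
$$
b_1=p(y_-)+g,\quad b_2=p(-y_+)+g,\quad
b_3=p(y_+)-p(y_-)-g,\quad b_4=-g .
$$
They satisfy
\begin{equation}\label{sums}
b_1+b_4=p(y_-),\qquad b_1+b_3=p(y_+),\qquad b_2+b_4=p(-y_+).
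\end{equation}
Each nonzero $b_i$ belongs to a vertex of $\Delta$. By Lemma \ref{L1} it
represents a point of $\E$.

No three distinct points of $\E$ are collinear, since a line through them
would lie on both quadrics. So in each equation (\ref{sums}) both summands
are multiples of the right hand side. Then $b_1$ is a multiple of both
$p(y_-)$ and $p(y_+)$, and $b_4$ is a multiple of both $p(y_-)$ and
$p(-y_+)$. Hence $b_1=b_4=0$, which contradicts the first equation.

(b) By (\ref{KZ}), $X_aX_b-\D_a\D_b$ is a left multiple of $\nabla$.
Therefore so are $C_0-\mu_0(\ell)$ and $C_1-\mu_1(\ell)$.

Suppose first that both of these operators vanish. By Theorem \ref{T2}(a),
$\Delta$ is a segment on a line through the origin. If one of the
functionals $n=\pm i\pm j$ exceeded $1$ on $\Delta$, it would attain its
maximum on $\Delta(X_0-\D_0)$ at a single point. This cannot happen for a
multiple of $\nabla$. So $\Delta\subset\Diamond$, and each $g_a\nabla$ is
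supported in $\Diamond$. Then the $g_a$ are functions, and (a) applies.

Suppose now that the two operators are not both zero, and let $Y$ be a
generic linear combination of them. It is a nonzero multiple of $\nabla$,
and $\Pi$ is the convex hull of $\Delta(Y)$ and the origin. Each of the
functionals $i+j$ and $i-j$ is non-constant on $\Delta(Y)$. After a change
of sign if necessary, it has a positive maximum there. This maximum is
attained on an edge of $\Delta(Y)$, which is then an edge of $\Pi$ missing
the origin. We have found two such edges, contrary to Theorem \ref{T2}(b).
\end{proof}

\paragraph{Remark.} Part (b) holds, with the same proof, for any
shift-invariant field of meromorphic functions which contains the constants
and the coefficients of $\D_a$ and $\nabla$, and which has property
(\ref{lin}). Theorem \ref{T3} does not cover operators $g_a$ of positive
order with unrestricted meromorphic coefficients, nor torsion values of
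$\eta$.

\section{Comparison with the trigonometric case}

The operators in Sect.\,7 of \cite{KZ} have finite order and represent
$U_q(sl(2))$ with no constraint. Their Casimir element has the form
$\mathrm{const}+f(x)K_+\nabla$, where $K_+$ is the shift of $x$. Its polygon
is a square with a vertex at the origin, so two edges miss the origin.
Theorem \ref{T2}(b) is therefore special to the elliptic algebra. Already
Lemma \ref{L1} fails in the limit: two of the four trigonometric generators
are single shifts in opposite directions.

Proposition \ref{P1} indicates why the limit is local. The operator $Q_\nu$
is the variation of $\nabla$ under a change of the central character. In
the trigonometric $\nabla$, the coefficients of the two shifts in $\zeta$
have product $1$ for every spin. So, in the gauge of Sect.\,2, a change of
spin affects only one term, and the analogue of $Q_\nu$ is a single shift.
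In the elliptic case $\omega$ is not constant, and both terms of $Q_\nu$ in
(\ref{Qnu}) are present for every $\nu\ne0$.

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Formula (\ref{rho}) is the case $y=2z+\eta$, $h=(2\ell+1)\eta$ of the
identity
\begin{equation}\label{theta}
\theta_1^2(\eta)\,\theta_1(y\pm h)
=\theta_1^2(h)\,\theta_1(y\pm\eta)-\theta_1(h\pm\eta)\,\theta_1^2(y),
\end{equation}
where $\theta_1(y\pm h)=\theta_1(y+h)\theta_1(y-h)$. As functions of $y$,
both sides lie in the two-dimensional space of theta functions with basis
$\theta_1(y\pm\eta)$, $\theta_1^2(y)$. They agree at $y=0$ and $y=\eta$,
so they are equal.

Property (\ref{lin}) is a consequence of the following lemma.

\begin{lemA}
Every $u\in\E(\K_0)$ is the class of an affine function $U:\C^d\to\C$.
\end{lemA}

\begin{proof}
The pull-back of $dy$ under $u$ is a closed holomorphic form outside a set
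of codimension two. It extends to $\C^d$, so $u$ lifts to an entire
function $U$. We may assume that $U$ is non-constant. Then
$\wp(U)\in\K_0$, because $\wp$ is a rational function of the coordinates on
$\E$.

Restrict to a generic complex line, on which $U=\sum U_js^j$. There the
Nevanlinna characteristic $T(R)$ of $\wp(U)$ is $o(R^4)$. On $\E$, the
pull-back under $\wp$ of the spherical area form is a positive multiple of
the flat area form plus $dd^c$ of a smooth function. The Ahlfors--Shimizu
form of the characteristic \cite[Ch.\,1]{Hay} and Green's formula now give
$$
T(R)=c\int_0^R\frac{d\varrho}{\varrho}\int_{|s|<\varrho}|U'|^2\,dA+O(1)
=\frac{\pi c}{2}\sum_{j\ge1}|U_j|^2R^{2j}+O(1)
$$
with $c>0$. Hence $U_j=0$ for $j\ge2$. So $U$ is affine on generic lines,
and therefore affine.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Skl1} E.\,K. Sklyanin, Some algebraic structures connected with
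the Yang--Baxter equation, Funct. Anal. Appl. {\bf 16} (1982) 263--270.

\bibitem{Skl2} E.\,K. Sklyanin, Some algebraic structures connected with
the Yang--Baxter equation. Representations of quantum algebras, Funct.
Anal. Appl. {\bf 17} (1983) 273--284.

\bibitem{KZ} I. Krichever and A. Zabrodin, Vacuum curves of elliptic
$L$-operators and representations of Sklyanin algebra,
arXiv:solv-int/9801022.

\bibitem{Zab} A. Zabrodin, On the spectral curve of the difference Lam\'e
operator, arXiv:math/9812161.

\bibitem{Ros} H. Rosengren, An elementary approach to $6j$-symbols
(classical, quantum, rational, trigonometric, and elliptic),
arXiv:math/0312310.

\bibitem{RR} E. Rains and S. Ruijsenaars, Difference operators of Sklyanin
and van Diejen type, arXiv:1203.0042.

\bibitem{MZ} A. Mostovskii and A. Zotov, Representations of Sklyanin-type
algebras, the elliptic modular triple and the one-body quantum
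Ruijsenaars--van Diejen model, arXiv:2611.39174.

\bibitem{FO} B.\,L. Feigin and A.\,V. Odesskii, Vector bundles on elliptic
curve and Sklyanin algebras, arXiv:q-alg/9509021.

\bibitem{Ode} A.\,V. Odesskii, Elliptic algebras, arXiv:math/0303021.

\bibitem{SS} S.\,P. Smith and J.\,T. Stafford, Regularity of the four
dimensional Sklyanin algebra, Compositio Math. {\bf 83} (1992) 259--289.

\bibitem{Kr} I.\,M. Krichever, Algebraic curves and non-linear difference
equations, Russian Math. Surveys {\bf 33}:4 (1978) 255--256.

\bibitem{Mum} D. Mumford, An algebro-geometric construction of commuting
operators and of solutions to the Toda lattice equation, Korteweg--de Vries
equation and related non-linear equations, in: Proc. Int. Symp. on
Algebraic Geometry (Kyoto, 1977), 115--153.

\bibitem{Hay} W.\,K. Hayman, Meromorphic Functions, Clarendon Press,
Oxford, 1964.

\end{thebibliography}
\end{document}
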